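\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
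\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Finiteness of the wild locus]{Finiteness of the wild locus and tame fundamental groups of rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every connected quasi-compact quasi-separated rigid space over $\mathbb C_p$ has a finitely presented tame fundamental group and, if it is separated, finite tame cohomology with coefficients in $\F_p$. No semistable model is assumed. The geometric reason is that the wild locus of a Galois cover has finitely many connected components. These results come from a uniform bound on the mod~$p$ cohomology of the limit of all special fibers of a projective scheme over a valued field, which we obtain from Smith theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

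In residue characteristic $p>0$ the \'etale fundamental group of a rigid space is usually very large. Even the closed unit disc over $\mathbb C_p$ has infinitely many independent $\Z/p$-covers. Affine varieties in characteristic~$p$ behave in the same way, and there the classical remedy is to keep only the tame covers. Esnault, Shusterman and Srinivas \cite{ESS} proved that the resulting group is finitely presented for a smooth variety over an algebraically closed field that has a projective compactification with strict normal crossings at the boundary.

Achinger, H\"ubner, Lara and Stix \cite{AHLS} carried this theory over to rigid spaces. Let $C$ be a complete algebraically closed nonarchimedean field of residue characteristic~$p$, and let $X$ be a rigid space over~$C$, always quasi-compact and quasi-separated. A finite \'etale cover $Z\to X$ is \emph{tame} if for each rank one point $z\mapsto x$ the extension $\cH(z)/\cH(x)$ of completed residue fields is tame for all valuation rings between $\cO_C$ and $\cH(z)^\circ$. For connected $X$ the tame covers are classified by a profinite group $\pi_1^t(X/C)$. It is shown in \cite{AHLS} that this group is always finitely generated, and that it is finitely presented if $X$ has a strictly semistable model whose special fiber has a good compactification. The existence of such models is open, even locally. Resolution of singularities has recently been reported in large characteristic \cite{PS}, but here $p$ is fixed and the dimension is arbitrary.

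\begin{question*}
Is $\pi_1^t(X/C)$ finitely presented when no semistable model is given?
\end{question*}

Alterations alone do not decide this, because they can absorb wild ramification. If $X'\to X$ is a semistable alteration, then the covers of $X$ that become tame on $X'$ are classified by a finitely presented group. To pass from it to $\pi_1^t(X/C)$ we must kill the wild inertia at every point. H\"ubner and Temkin \cite{HT} showed that the wild locus of an \'etale morphism of smooth adic spaces is large: if it is nonempty, it contains a divisorial point. There are still infinitely many divisorial points, and we need finitely many to suffice.

Call a rigid space \emph{algebraizable} if it is isomorphic to a quasi-compact open subspace of $P^{\ad}$ for a projective $C$-scheme~$P$. Our results hold under the assumption
\begin{equation}\label{star}\tag{$*$}
 \ch C=0,\quad\text{or}\quad X\text{ is locally algebraizable.}
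\end{equation}
Smooth spaces are locally algebraizable, and over $\mathbb C_p$ the assumption is empty.

\begin{theorem}[Theorem~\ref{fp}]\label{introA}
Let $C$ be the completed algebraic closure of a complete discretely valued field of residue characteristic $p>0$. If $X$ is a connected rigid space over $C$ satisfying \eqref{star}, then $\pi_1^t(X/C)$ is topologically finitely presented.
\end{theorem}

Behind this lies a finiteness property of the wild locus, complementary to its largeness. From now on $C$ is again arbitrary, and $\overline X$ is Huber's universal compactification of a separated space~$X$.

\begin{theorem}[Theorem~\ref{components}]
Let $X$ be separated and satisfy \eqref{star}. For every finite Galois \'etale cover $Z\to X$, the wild locus in $\overline Z$ has finitely many connected components.
\end{theorem}

We do not know how to prove this without controlling cohomology in all degrees. The relevant groups $H^n_t(X/C,\F_p)$ are defined in Section~\ref{sect:rigid} by Artin--Schreier theory on~$\overline X$. For proper $X$ they are the colimits $\colim_{\mathfrak X}H^n_{\text{\'et}}(\mathfrak X_k,\F_p)$ over all formal models.

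\begin{theorem}[Theorem~\ref{cohomology}]
Let $X$ be separated and satisfy \eqref{star}. Then $\bigoplus_nH^n_t(X/C,\F_p)$ is finite.
\end{theorem}

For coefficients $\F_\ell$ with $\ell\ne p$ the colimit over formal models is infinite already for~$\PP^1$. With coefficients $\F_p$ it is finite, and in fact bounded in algebraic families over arbitrary valuation rings (Theorem~\ref{uniform}). This uniformity is what lets us pass from projective schemes to affinoids.

The proof rests on one observation. The wild locus of a Galois cover is a union of fixed loci of $p$-groups acting on the limit of all special fibers. We have no description of these loci, but Smith theory bounds the mod~$p$ cohomology of fixed loci and of quotients without needing one (Section~\ref{sect:smith}). For an iterated semistable curve the limit has the cohomology of a single special fiber (Section~\ref{sect:curves}). By de Jong's theorem every variety is, generically and up to a radicial map, a quotient of such an iterated curve, and this gives the uniform bound (Section~\ref{sect:higher}). A second application of Smith theory shows that tameness can be tested at finitely many points (Section~\ref{sect:wild}). Theorem~\ref{introA} then follows by descent from the semistable case treated in \cite{AHLS}.

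Several ingredients have earlier relatives. Berkovich \cite{Ber} used quotients of de Jong's iterated curves to study the topology of analytic spaces. Hrushovski and Loeser \cite{HL} proved finiteness in families for the homotopy types of Berkovich spaces. The Smith sequences are classical \cite[Chapter~III]{Bre}, and Illusie and Zheng \cite{IZ} studied fixed points of $p$-groups by such methods in \'etale cohomology. Merici, R\"ulling and Saito \cite{MRS} avoid resolution over the valuation ring by a computation on discs, and obtain finiteness up to bounded torsion for the cohomology of an integral structure sheaf.

Two cases are not covered. We say nothing about singular spaces that are not locally algebraizable when $\ch C=p$. Moreover, Theorem~\ref{introA} is proved only for the fields $C$ stated there, because we use de Jong's strictly semistable alterations over a discrete valuation ring. The other two theorems hold for all~$C$.

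\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $\Omega$ ranges over the algebraically closed extensions of~$k$. For a scheme $S$ we write $H^*(S)$ for its \'etale cohomology with coefficients in~$\F_p$.

\subsection{Towers}

\begin{definition}
A \emph{tower} over $k$ is a cofiltered system $\bS=(S_i)$ of projective $k$-schemes. We put
\[
 |\bS|=\lim|S_i|,\qquad \bS(\Omega)=\lim S_i(\Omega),\qquad H^*(\bS)=\colim H^*(S_i),
\]
and $b(\bS)=\dim_{\F_p}H^*(\bS)$. The tower is \emph{acyclic} if $H^*(\bS)=\F_p$, placed in degree~$0$. It has \emph{dimension at most $n$} if all $S_i$ do.
\end{definition}

Morphisms of towers are morphisms of pro-objects, and after reindexing they are given level by level. Closed subtowers $\bZ\subseteq\bS$, relative cohomology $H^*(\bS,\bZ)$, preimages and fibers over geometric points $s\in\bS(\Omega)$ are all formed level by level. A morphism is \emph{bijective} if it is bijective on $\Omega$-points for all~$\Omega$.

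A cofiltered system of nonempty constructible subsets of the $S_i$ has nonempty limit, since the constructible topology is compact. It follows that the image of $|\bS'|\to|\bS|$ is closed for every morphism of towers, and that $H^0(\bS)$ is the space of locally constant $\F_p$-valued functions on~$|\bS|$. In particular, if $b(\bS)<\infty$ then $|\bS|$ has finitely many connected components.

\begin{lemma}\label{fibers}
Let $f\colon\bS'\to\bS$ be a morphism of towers and $\bZ\subseteq\bS$ a closed subtower with preimage~$\bZ'$. Suppose that $f$ has acyclic fibers over all geometric points outside~$\bZ$. Then $H^*(\bS,\bZ)\to H^*(\bS',\bZ')$ is an isomorphism. The hypothesis holds if $f$ is bijective outside~$\bZ$.
\end{lemma}

\begin{proof}
Let $u_i\colon S_i\setminus Z_i\to S_i$ be the inclusion. Using functorial resolutions, put
\[
 K_i=u_{i!}u_i^*\operatorname{Cone}(\F_p\to Rf_{i*}\F_p).
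\]
This is a bounded constructible complex. By proper base change, its cohomology is that of the cone of $R\Gamma(S_i,Z_i)\to R\Gamma(S_i',Z_i')$. The transition maps $g_{ji}\colon S_j\to S_i$ induce maps $g_{ji}^*K_i\to K_j$. For every geometric point $s=(s_i)$ the colimit of the stalks $(K_i)_{s_i}$ is zero: for $s\in\bZ$ all stalks vanish, and otherwise the colimit is the reduced cohomology of the fiber.

Fix $i$. The points of $S_j$ at which $g_{ji}^*K_i\to K_j$ is nonzero on cohomology sheaves form a constructible set. These sets form a cofiltered system with empty limit, so one of them is empty. Hence $\colim_iH^a(S_i,\cH^q(K_i))=0$ for all $a,q$, and the hypercohomology spectral sequence gives the first claim.

For the second, let $(T_i)$ be a tower over $\Omega$ that has a single point $t=(t_i)$ over every algebraically closed extension of~$\Omega$. By compactness, for each $i$ some $T_j\to T_i$ has image $\{t_i\}$. Thus the tower is acyclic.
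\end{proof}

A closed subset $E\subseteq|\bS|$ underlies a closed subtower, formed by the closures of its images. By the lemma, all closed subtowers with underlying set $E$ have the same cohomology, which we denote by $H^*(E)$. For a cofiltered family of closed subsets we get
\begin{equation}\label{intersection}
 H^*\Bigl(\bigcap_\alpha E_\alpha\Bigr)=\colim_\alpha H^*(E_\alpha),
\end{equation}
by applying the lemma to the tower indexed by the pairs $(i,\alpha)$.

If a finite group $G$ acts on all levels compatibly, we have the towers $\bS^G=(S_i^G)$ and $\bS/G=(S_i/G)$. Their sets of $\Omega$-points are $\bS(\Omega)^G$ and $\bS(\Omega)/G$.

\subsection{The tower of special fibers}

A \emph{place} of a field $K$ with values in $k$ is a local homomorphism $\lambda\colon\cO_\lambda\to k$ from a valuation ring of~$K$. Its rank is arbitrary. A \emph{model} of a projective $K$-scheme $X$ is a flat projective $\cO_\lambda$-scheme with generic fiber~$X$. Models are finitely presented and form a cofiltered system. Their special fibers $\cX_k=\cX\otimes_\lambda k$ form a tower
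\[
 \bS(X)=\bS(X,\lambda)
\]
of dimension at most $\dim X$. Taking closures of graphs makes it functorial in~$X$. If a finite group acts on~$X$, the equivariant models are cofinal.

Projective models are cofinal among proper ones, since every modification that is trivial on the generic fiber is dominated by a blowup. So the limit of all models is the relative Riemann--Zariski space of $X\to\Spec\cO_\lambda$. Temkin's description of its points and local rings \cite[Proposition~2.2.1 and Corollary~3.4.7]{Tem11} then reads as follows.

\begin{lemma}\label{points}
The set $\bS(X)(\Omega)$ consists of the pairs $(x,\mu)$, where $x\in X$ and $\mu$ is an $\Omega$-valued place of the residue field $\kappa(x)$ that extends $\lambda$ and satisfies $\cO_\mu\cdot K=\kappa(x)$.
\end{lemma}

The last condition says that the value group of $K$ is cofinal in that of~$\mu$. It is inherited by intermediate fields, and it is transitive. Therefore a morphism $X'\to X$ acts on pairs by restriction. For a closed subscheme $D\subseteq X$, the tower $\bS(D)$ maps bijectively onto the closed subset of pairs with $x\in D$.

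\begin{lemma}\label{functoriality}
Let $X'\to X$ be a morphism of projective $K$-schemes.
\begin{enumerate}
\item The fiber of $\bS(X')\to\bS(X)$ over $(x,\mu)$ receives a natural bijective morphism from $\bS(X'_x,\mu)$.
\item Let a finite group $G$ act on $X'$ over $X$. Suppose that over $X\setminus D$ the morphism is finite and surjective and $G$ is transitive on its geometric fibers. Then $\bS(X')/G\to\bS(X)$ is bijective outside $\bS(D)$.
\item Let $K'/K$ be finite and normal, let $\lambda'$ extend $\lambda$, and let $I\subseteq\Aut(K'/K)$ be the stabilizer of~$\lambda'$. Then $\bS(X_{K'},\lambda')/I\to\bS(X,\lambda)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a morphism of models $\cX'\to\cX$, the closure of $X'_x$ in $\cX'\times_\cX\Spec\cO_\mu$ is a model of~$X'_x$. This defines the morphism. It is bijective by Lemma~\ref{points} and the remarks after it.

(2) Let $x\notin D$ and extend $\mu$ to a place $\bar\mu$ of an algebraic closure $L$ of $\kappa(x)$. All extensions of $\mu$ to $L$ are conjugate. So every pair above $(x,\mu)$ is induced from $\bar\mu$ by an $L$-point of~$X'_x$, and $G$ permutes these points transitively.

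(3) By (2), the pairs on $X_{K'}$ above $(x,\mu)$ form one orbit under $\Aut(K'/K)$. This group is also transitive on the extensions of~$\lambda$. Hence the pairs that extend $\lambda'$ form exactly one $I$-orbit.
\end{proof}

\section{Smith theory for towers}\label{sect:smith}

\begin{proposition}\label{smith}
Let a finite group $G$ act on a tower $\bS$ of dimension at most~$n$, and let $p^e$ be the order of a Sylow $p$-subgroup of~$G$.
\begin{enumerate}
\item If $G$ is a $p$-group, then $b(\bS^G)\le b(\bS)$.
\item We have $b(\bS/G)\le(2n+1)^e\,b(\bS)$.
\item If $\bS$ is acyclic, then so is $\bS/G$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $b(\bS)<\infty$. Suppose first that $G=\langle\sigma\rangle$ has order~$p$, and put $\tau=1-\sigma$. For a level $S$ consider $\pi\colon S\to S/G$ and $\iota\colon S^G\to S/G$, and let $\cA=\pi_*\F_p$. The stalks of $\cA$ are $\F_p$ on the image of $\iota$ and $\F_p[G]$ elsewhere. For $m\in\{1,p-1\}$ we therefore have exact sequences
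\begin{gather*}
 0\longrightarrow\tau^{p-m}\cA\longrightarrow\cA\longrightarrow\tau^m\cA\oplus\iota_*\F_p\longrightarrow0,\\
 0\longrightarrow\tau^{p-1}\cA\longrightarrow\F_p\longrightarrow\iota_*\F_p\longrightarrow0.
\end{gather*}
They are functorial for equivariant morphisms, so their long exact sequences pass to the colimit over the tower.

Put $b_q=\dim H^q(\bS)$ and $f_q=\dim H^q(\bS^G)$. Let $a_q$ be the larger of the dimensions of $\colim H^q(\tau\cA)$ and $\colim H^q(\tau^{p-1}\cA)$. The first sequence gives $a_q+f_q\le b_q+a_{q+1}$. All these numbers vanish for $q>2n$. Descending induction on $q$ yields
\[
 a_q+\sum_{r\ge q}f_r\le\sum_{r\ge q}b_r .
\]
For $q=0$ this proves (1). The second sequence gives $\dim H^q(\bS/G)\le a_q+f_q\le\sum_{r\ge q}b_r$. This proves (2), and also (3) because $\bS/G$ is nonempty when $\bS$ is.

For a $p$-group we use induction, via a normal subgroup of order~$p$. For general $G$ let $P$ be a Sylow $p$-subgroup. Averaging over $G/P$ shows that $\F_p=\cA^G$ is a direct summand of $\cA^P$. So $H^*(S/G)\to H^*(S/P)$ is injective at each level, and hence in the colimit. This gives (2) and (3) for~$G$.
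\end{proof}

\section{The tower of a semistable curve}\label{sect:curves}

By a \emph{semistable curve} we mean a flat projective morphism whose geometric fibers are curves with at most nodes. The generic fiber is allowed to be singular.

We use the stable modification theorem \cite[\S1]{Tem10} in the following form. Let $\cX$ be a model of a smooth projective curve over $(K,\lambda)$. After a finite extension of the valued field there is a unique minimal semistable model dominating~$\cX$, and its formation commutes with further extensions.

\begin{proposition}\label{curve}
Let $\cC$ be a semistable curve over $\cO_\lambda$ with generic fiber~$X$. Then all geometric fibers of $\bS(X)\to\cC_k$ are acyclic.
\end{proposition}

\begin{proof}
After enlarging $k$ it suffices to consider a point $c\in\cC(k)$. A subscript $c$ denotes the fiber over~$c$. The fiber $\bS(X)_c$ is nonempty, since every model dominating $\cC$ surjects onto it.

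Assume first that $X$ is smooth, and let $\cX\to\cC$ be a model. Choose a finite normal extension $(K',\lambda')$ over which $\cX$ has a stable modification~$\cD$. By uniqueness the stabilizer $I$ of $\lambda'$ acts on~$\cD$, and it acts $k$-linearly on~$\cD_k$.

The fiber $\cD_c$ is acyclic. Indeed, $\cC\otimes\cO_{\lambda'}$ is normal, so $g\colon\cD_k\to\cC_k$ has connected fibers, and $g$ is an isomorphism over the generic points of~$\cC_k$. As $\cC_k$ is seminormal and $\cD_k$ is reduced, $g_*\cO=\cO$. By flatness both curves have the same Euler characteristic $\chi(\cO)$. Hence the finite length sheaf $R^1g_*\cO$ vanishes, and so $H^1(\cD_c,\cO)=0$. The Artin--Schreier sequence now gives the claim.

Consider the morphisms
\[
 \bS(X_{K'},\lambda')_c/I\longrightarrow\cD_c/I\longrightarrow\cX_c .
\]
The first tower maps bijectively to $\bS(X)_c$ by Lemma~\ref{functoriality}(3), so the two have the same cohomology. The middle term is acyclic by Proposition~\ref{smith}(3). Thus the image of $H^*(\cX_c)$ in $H^*(\bS(X)_c)$ consists of the constants. Since $\cX$ was arbitrary, $\bS(X)_c$ is acyclic.

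Now let $X$ be nodal. By Lemma~\ref{functoriality}(3) and Proposition~\ref{smith}(3) we may replace $K$ by a finite normal extension. So we may assume that the nodes of $X$ and their branches are rational. The nodes then extend to disjoint sections of~$\cC$, along which $\cC$ is \'etale locally given by $uv=0$. Separating the branches gives a semistable curve $\widetilde\cC\to\cC$ with smooth generic fiber~$\widetilde X$.

If $c$ lies on none of these sections, it has one preimage $\tilde c$, and $\bS(\widetilde X)_{\tilde c}\to\bS(X)_c$ is bijective. Otherwise $c$ is the specialization of exactly one node $x$, and it has two preimages $c_1,c_2$, the specializations of the branches $x_1,x_2$. By Lemma~\ref{fibers} and the smooth case,
\[
 H^*(\bS(X)_c,x)=H^*(\bS(\widetilde X)_{c_1},x_1)\oplus H^*(\bS(\widetilde X)_{c_2},x_2)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{iterated}
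Let $\cX=\cX_d\to\cX_{d-1}\to\dots\to\cX_0=\Spec\cO_\lambda$ be a sequence of semistable curves, and let $X$ be the generic fiber of~$\cX$. Then $\bS(X)\to\cX_k$ has acyclic geometric fibers. In particular, every closed subset of $\cX_k$ has the same cohomology as its preimage in~$\bS(X)$.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $X_{d-1}$ be the generic fiber of $\cX_{d-1}$ and factor the morphism as
\[
 \bS(X)\longrightarrow\bS(X_{d-1})\times_{\cX_{d-1,k}}\cX_k\longrightarrow\cX_k .
\]
The second arrow has acyclic fibers by induction. A geometric point of the middle term is a pair $(x,\mu)$ on $X_{d-1}$ together with a point $c$ in the special fiber of the semistable curve $\cX\times_{\cX_{d-1}}\Spec\cO_\mu$. By Lemma~\ref{functoriality}(1), the fiber of the first arrow over this point has the cohomology of $\bS(X_x,\mu)_c$. It is acyclic by Proposition~\ref{curve}. We conclude by Lemma~\ref{fibers}, applied over each point and each closed subset of~$\cX_k$.
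\end{proof}

\section{A uniform bound in higher dimensions}\label{sect:higher}

We recall de Jong's theorem on Galois alterations \cite[Theorem~5.9]{dJ97}. Let $\cX\to T$ be a surjective projective morphism of integral schemes of finite type over~$\Z$. Then there are integral projective $T$-schemes $\cX'$ and $T'$, morphisms $\cX'\to\cX$ and $\cX'\to T'$ over~$T$, and a finite group $G$ acting on $\cX'$ over~$\cX$, such that
\begin{itemize}
\item $T'\to T$ is generically finite,
\item $\cX'\to T'$ is a composition of semistable curves,
\item $\cX'\to\cX$ is surjective and generically finite, and the field of $G$-invariant rational functions on $\cX'$ is purely inseparable over the function field of~$\cX$.
\end{itemize}
De Jong assumes that the generic fiber is geometrically irreducible of positive dimension. Irreducibility is achieved by normalizing $\cX$ and passing to the Stein factorization. In relative dimension zero one takes $\cX'=T'=\cX$.

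Let $\cX\to T$ be projective and $Z\subseteq\cX$ closed. Given a place $\lambda$ of a field $K$ and a morphism $\Spec\cO_\lambda\to T$, the closure of $\cX_K$ in $\cX\times_T\Spec\cO_\lambda$ is a model. So $\bS(\cX_K)$ maps to~$\cX$, and we write $\bS(\cX_K)_Z$ for the preimage of~$Z$.

\begin{theorem}\label{uniform}
Let $\cX\to T$ be a projective morphism of schemes of finite type over $\Z$, and let $Z\subseteq\cX$ be closed. There is a constant $c$ such that
\[
 b\bigl(\bS(\cX_K)_Z\bigr)\le c
\]
for every field $K$, every place $\lambda$ of $K$ with values in an algebraically closed field of characteristic~$p$, and every morphism $\Spec\cO_\lambda\to T$.
\end{theorem}

\begin{proof}
We use induction on $\dim\cX$, for all $T$ and $Z$ at once. For a projective $\cX$-scheme $\cY$ let $\bS_\cY\subseteq\bS(\cY_K)$ be the preimage of~$Z$.

Suppose that a finite group $G$ acts on a projective $\cX$-scheme~$\cX'$. Suppose also that, outside a closed subset $\cD\subseteq\cX$, the morphism $\cX'\to\cX$ is finite and surjective and $G$ is transitive on its geometric fibers. Let $\cD'$ be the preimage of~$\cD$. By Lemmas~\ref{functoriality}(2) and~\ref{fibers}, the pairs $(\bS_\cX,\bS_\cD)$ and $(\bS_{\cX'}/G,\bS_{\cD'}/G)$ have the same cohomology. Proposition~\ref{smith}(2) then gives
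\begin{equation}\label{descent}
 b(\bS_\cX)\le b(\bS_\cD)+c_0\bigl(b(\bS_{\cX'})+b(\bS_{\cD'})\bigr),
\end{equation}
where $c_0$ depends only on $|G|$ and $\dim\cX'$.

Apply this with $G=1$, with $\cX'$ the disjoint union of the reduced irreducible components, and with $\cD$ the union of their pairwise intersections. By induction we may assume that $\cX$ is integral. We may also replace $T$ by the image of~$\cX$, since $\cX_K$ is empty unless $\Spec\cO_\lambda$ maps to this image.

Now take $\cX'$, $T'$ and $G$ from de Jong's theorem. The conditions for \eqref{descent} hold for some closed subset $\cD\subsetneq\cX$. Both $\cD$ and $\cD'$ have smaller dimension than~$\cX$, so their terms are bounded by induction. Let $T^\circ\subseteq T$ be a dense open subset over which $T'$ is finite, with fibers of degree at most~$m$. If $\Spec K$ maps to $T\setminus T^\circ$, then $\cX_K$ is a fiber of $\cX\times_T(T\setminus T^\circ)$, and the induction hypothesis applies. So assume that $\Spec K$ maps to~$T^\circ$.

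The tower $\bS(T'_K)$ then has at most $m$ geometric points. They are places $\lambda'$ of finite extensions of~$K$, and each defines a morphism $\Spec\cO_{\lambda'}\to T'$. By Lemma~\ref{functoriality}(1), $H^*(\bS_{\cX'})$ is the direct sum over the $\lambda'$ of the corresponding groups for $\cX'\times_{T'}\Spec\cO_{\lambda'}$. This scheme is an iterated semistable curve. By Proposition~\ref{iterated}, each summand is the cohomology of a geometric fiber of $Z'\to T'$, where $Z'\subseteq\cX'$ is the preimage of~$Z$. The morphism $Z'\to T'$ is proper, so the higher direct images of $\F_p$ are constructible and commute with base change. Hence the cohomology of its geometric fibers is bounded, and so is $b(\bS_{\cX'})$.
\end{proof}

\section{Passing to rigid spaces}\label{sect:rigid}

Let $C$ be complete, algebraically closed and nontrivially valued, with residue field~$k$. Rigid spaces are quasi-compact quasi-separated adic spaces of finite type over $\Spa(C,\cO_C)$.

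For a rigid space $X$ let $\overline X(\Omega)$ be the set of pairs $(x,\mu)$, where $x$ is a rank one point and $\mu$ is an $\Omega$-valued place of the residue field $\widetilde{\cH(x)}$ that is the identity on~$k$. If $X$ is separated, these are the geometric points of the universal compactification $\overline X$ of \cite[\S5.1]{Hub}. The spectral space $\overline X$ carries the sheaf of $k$-algebras $\tO=\cO^+/\mathfrak m_C\cO^+$, whose stalk at $(x,\mu)$ is~$\cO_\mu$. If $U\subseteq X$ is a quasi-compact open or a Zariski closed subspace, then $\overline U\subseteq\overline X$ is the set of points whose rank one generization lies in~$U$. It is closed and stable under generization, and its sheaf $\tO$ is the restriction of that of~$\overline X$.

\begin{definition}
For a separated rigid space $X$ we put
\[
 H^n_t(X/C,\F_p)=\mathbb H^n\bigl(\overline X,\ \tO\xrightarrow{\ f\mapsto f^p-f\ }\tO\bigr).
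\]
\end{definition}

This is the Artin--Schreier description of tame cohomology with coefficients in $\F_p$, compare \cite{Hueb}. We use only the definition just given.

Let $P$ be a projective $C$-scheme. Then $(P^{\ad},\tO)$ is the limit of the ringed spaces $\cP_k$ over all models~$\cP$. In particular $|\bS(P)|=P^{\ad}$, and the pairs of Lemma~\ref{points} are the pairs just described. For a quasi-compact open $X\subseteq P^{\ad}$, the closed subset $\overline X\subseteq|\bS(P)|$ defines a tower. Since $\overline X$ is stable under generization and the stalks of $\tO$ are reduced, the limit of this tower is the ringed space $(\overline X,\tO)$. Cohomology commutes with limits of spectral spaces. So the Artin--Schreier sequence on each level gives
\[
 H^*_t(X/C,\F_p)=H^*(\overline X).
\]

\begin{proposition}\label{algebraizable}
If $X\subseteq P^{\ad}$ is a quasi-compact open subspace, then $b(\overline X)<\infty$.
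\end{proposition}

\begin{proof}
There is a model $\cP\subseteq\PP^N_{\cO_C}$ such that $X$ is the preimage of an open subset $U\subseteq\cP_k$. Choose forms $f_1,\dots,f_m\in\cO_C[x_0,\dots,x_N]$ of a common degree $e$ whose reductions cut out $\cP_k\setminus U$. A rank one point lies in $X$ if and only if $\max|f_i|=\max|x_j|^e$ at this point. Hence $\overline X$ is the decreasing intersection of the closed sets
\[
 E_\pi=\bigl\{\max_i|f_i|>|\pi|\max_j|x_j|^e\bigr\},\qquad \pi\in C,\ 0<|\pi|<1 .
\]
Consider the morphism
\[
 \varphi_\pi=(f_1:\dots:f_m:\pi x_0^e:\dots:\pi x_N^e)\colon P\longrightarrow\PP^{m+N}.
\]
The set $E_\pi$ consists of the points whose image under $\varphi_\pi$ specializes into the linear subspace $L$ where the last $N+1$ coordinates vanish.

Choose a finitely generated subring $\Lambda\subseteq\cO_C$ that contains the coefficients of the $f_i$ and over which $P$ descends to a closed subscheme $P_\Lambda\subseteq\PP^N_\Lambda$. Let $T=\Spec\Lambda[\varpi]$. Let $\cX\subseteq(P_\Lambda\times_\Lambda T)\times\PP^{m+N}$ be the closure of the graph of $\varphi_\varpi$ over $\{\varpi\ne0\}$, and let $Z$ be the preimage of~$L$. For the $\cO_C$-point $\varpi\mapsto\pi$ of $T$ we have $\cX_C=P$, and $\bS(\cX_C)_Z$ has underlying set~$E_\pi$. By Theorem~\ref{uniform}, $b(E_\pi)\le c$ with $c$ independent of~$\pi$. Now \eqref{intersection} gives $b(\overline X)\le c$.
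\end{proof}

\begin{lemma}\label{smooth}
Let $C_0\subseteq C$ be a dense subfield. Every smooth rigid space has a finite open cover by affinoids with coordinate rings $C\langle t_1,\dots,t_N\rangle/(g_1,\dots,g_r)$, where $g_i\in C_0[t_1,\dots,t_N]$. In particular, smooth spaces are locally algebraizable.
\end{lemma}

\begin{proof}
Locally the space is \'etale over a polydisc. An \'etale morphism of affinoids is given by $r$ equations in $r$ variables with invertible Jacobian, and small changes of the equations give isomorphic spaces \cite[\S1.7]{Hub}.
\end{proof}

If $\ch C=0$, we use resolution of singularities for affinoid algebras \cite{Tem08}. For an affinoid $X$ it provides a projective morphism $X'\to X$ with $X'$ smooth. This morphism is an isomorphism onto $X_{\mathrm{red}}$ outside a nowhere dense Zariski closed subset~$D$, and the preimage $D'$ of $D$ is nowhere dense.

\begin{theorem}\label{cohomology}
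If $X$ is separated and satisfies \eqref{star}, then $H^*_t(X/C,\F_p)$ is finite.
\end{theorem}

\begin{proof}
For quasi-compact open subspaces $U,V$ we have $\overline{U\cup V}=\overline U\cup\overline V$ and $\overline{U\cap V}=\overline U\cap\overline V$. These sets are closed, so there is a Mayer--Vietoris sequence. Quasi-compact open subspaces of algebraizable spaces are algebraizable. The locally algebraizable case thus follows from Proposition~\ref{algebraizable}.

Let $\ch C=0$. We use induction on $\dim X$, and by Mayer--Vietoris we may assume that $X$ is affinoid. Take $X'$, $D$, $D'$ as above, and let $f\colon\overline{X'}\to\overline X$ be the induced spectral map. The stalk of $Rf_*\tO$ at a point is the cohomology of the preimage of the set of its generizations. This set lies either inside $\overline D$ or outside it. Hence $Rf_*\tO$ equals $\tO$ outside~$\overline D$, and its restriction to $\overline D$ is the derived direct image of $\tO$ from~$\overline{D'}$. It follows that the pairs $(\overline X,\overline D)$ and $(\overline{X'},\overline{D'})$ have the same Artin--Schreier hypercohomology. The theorem holds for $X'$ by Lemma~\ref{smooth}, and for $D$ and $D'$ by induction.
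\end{proof}

\section{The wild locus}\label{sect:wild}

Let $\Gamma$ be a finite group and $Z\to X$ a $\Gamma$-torsor. As in Lemma~\ref{functoriality}(2), $\Gamma$ acts transitively on the fibers of $\overline Z(\Omega)\to\overline X(\Omega)$. The stabilizer of $(z,\mu)$ is the inertia group of $\cH(z)/\cH(x)$ at the corresponding valuation ring, and its Sylow $p$-subgroup is the ramification group. So the torsor is tame at a point if and only if the stabilizer has order prime to~$p$. A general finite \'etale cover is tame at a point if and only if its Galois closure is tame there.

We call $X\subseteq P^{\ad}$ a \emph{chart} if it is the generic fiber of the completion of an affine open subscheme $\Spec A$ of a model of~$P$. Every quasi-compact open subspace of $P^{\ad}$ is a finite union of charts.

\begin{lemma}\label{torsor}
Let $X\subseteq P^{\ad}$ be a chart and $Z\to X$ a $\Gamma$-torsor. There is a projective $P$-scheme $N$, with an action of $\Gamma$ over $P$, such that $Z$ is equivariantly isomorphic over $P^{\ad}$ to a $\Gamma$-stable quasi-compact open subspace of~$N^{\ad}$.
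\end{lemma}

\begin{proof}
Let $\pi$ be a pseudouniformizer and $A^h$ the henselization of $A$ along~$\pi$. The rings $A^h[1/\pi]$ and $\widehat A[1/\pi]$ have the same finite \'etale algebras \cite[Proposition~5.4.53]{GR}. So $Z$ comes from a $\Gamma$-torsor $N^\circ\to\Spec A_1[1/\pi]$, where $A\to A_1$ is \'etale and an isomorphism modulo~$\pi$. As $\widehat{A_1}=\widehat A$, the space $Z$ is the open subspace of $(N^\circ)^{\ad}$ on which $|a|\le1$ for all $a\in A_1$. Let $N$ be an equivariant projective compactification of $N^\circ$ over~$P$.
\end{proof}

\begin{theorem}\label{components}
Let $X$ be separated and satisfy \eqref{star}, and let $Z\to X$ be a $\Gamma$-torsor. Then the wild locus in $\overline Z$ has finitely many connected components.
\end{theorem}

\begin{proof}
Suppose that $X$ is a chart. By Lemma~\ref{torsor}, $\overline Z$ is a $\Gamma$-stable closed subtower of~$\bS(N)$. The wild locus is the union of the fixed loci $\overline Z^\gamma$ over the elements $\gamma$ of order~$p$. By Propositions~\ref{smith}(1) and~\ref{algebraizable} we have $b(\overline Z^\gamma)\le b(\overline Z)<\infty$, so each of them has finitely many components. The locally algebraizable case follows by taking a finite union.

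Let $\ch C=0$. Resolve the members of a finite affinoid cover, then the subsets $D$ that occur, and so on. This gives a smooth separated space $\widetilde X$ and a surjection $\widetilde X\to X$ along which every rank one point lifts with the same completed residue field. The wild locus of $Z\to X$ is the image of the wild locus of its pullback to~$\widetilde X$.
\end{proof}

For the fundamental group we need finitely many points that work for all covers at once.

\begin{definition}
A surjective morphism of rigid spaces $X'\to X$ is \emph{testable} if there is a finite set $\Sigma$ of geometric points of $\overline X$ with the following property. If a finite \'etale cover of $X$ is tame at the points of $\Sigma$ and its pullback to $X'$ is tame, then it is tame.
\end{definition}

Testable morphisms are closed under composition and finite disjoint unions. A surjection along which all rank one points lift with the same completed residue field is testable with $\Sigma=\emptyset$. This applies to finite open covers, and to the morphism $\widetilde X\to X$ constructed in the last proof, for which $X$ need not be separated.

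\begin{proposition}\label{test}
Let $P'\to P$ be a surjective morphism of projective $C$-schemes. Let $X\subseteq P^{\ad}$ be a quasi-compact open subspace with preimage $X'\subseteq(P')^{\ad}$. Then $X'\to X$ is testable.
\end{proposition}

\begin{proof}
We may assume that $X$ is a chart, and it suffices to test torsors. By noetherian induction it is enough to prove the following for each integral closed subscheme $D\subseteq P$. There are a dense open $D^\circ\subseteq D$ and a finite set $\Sigma_D$ such that every torsor over $X$ that is tame on $X'$ and at $\Sigma_D$ is tame at all points of $\overline X$ supported in~$D^\circ$.

\emph{Choice of the points.} Choose an integral closed subscheme $D_1\subseteq P'$ that maps onto $D$ and is generically finite over it. Let $L$ be a normal closure of $C(D_1)/C(D)$ and put $G=\Aut(L/C(D))$. Choose a projective variety $Q$ with function field $L$, with an action of $G$ and a morphism $Q\to D_1$. Let $D^\circ\subseteq D$ be a dense open subset over which $Q\to D$ is finite and $G$ is transitive on the geometric fibers.

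Let $Y\subseteq Q^{\ad}$ be the preimage of~$X$. For each $h\in G$ of $p$-power order, Propositions~\ref{algebraizable} and~\ref{smith}(1) show that $\overline Y^h$ has finitely many connected components. Choose a geometric point in each of them, for each~$h$, and let $\Sigma_D$ be the set of their images in~$\overline X$.

\emph{A locally constant invariant.} Let $Z\to X$ be a $\Gamma$-torsor that is tame on $X'$ and at~$\Sigma_D$. Put $V=Z\times_XY$. Since $Y\to X$ factors through~$X'$, the torsor $V\to Y$ is tame. With $N$ as in Lemma~\ref{torsor}, $\overline V$ is a closed subtower of $\bS(N\times_PQ)$ that is stable under $\Gamma\times G$.

Fix $h\in G$ of $p$-power order. Let $y\in\overline Y(\Omega)$ be fixed by $h$, and let $v\in\overline V(\Omega)$ lie above~$y$. Let $J$ be the stabilizer of $v$ in $\Gamma\times\langle h\rangle$. As $\Gamma$ is transitive on the fiber over~$y$, the group $J$ surjects onto $\langle h\rangle$. The kernel $J\cap\Gamma$ has order prime to $p$ by tameness. So each Sylow $p$-subgroup of $J$ maps isomorphically onto $\langle h\rangle$, and these subgroups are conjugate under $J\cap\Gamma$. Hence $J$ contains an element $(\gamma,h)$ of $p$-power order, and the conjugacy class of $\gamma$ in $\Gamma$ is uniquely determined. A different choice of $v$ conjugates $J$ by an element of~$\Gamma$. Thus the class depends only on $y$ and~$h$, and we denote it by $\gamma_h(y)$.

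For $\gamma$ of $p$-power order, the locus in $\overline Y^h$ where $\gamma_h$ is the class of $\gamma$ is the image of the fixed tower $\overline V^{(\gamma,h)}$. It is therefore closed. These finitely many loci partition $\overline Y^h$, so $\gamma_h$ is constant on each connected component.

Let $y$ be one of the chosen points. If $(\gamma,h)$ fixes a point $v$ above~$y$, then $\gamma$ fixes the image of $v$ in $\overline Z(\Omega)$. This image lies over a point of~$\Sigma_D$, where the torsor is tame. So $\gamma=1$ whenever $\gamma$ has $p$-power order. We conclude that $\gamma_h$ is trivial on all of $\overline Y^h$, for every~$h$.

\emph{Conclusion.} Let $z\in\overline Z(\Omega)$ lie over a point supported in $D^\circ$, and suppose that $\gamma\in\Gamma$ has $p$-power order and fixes~$z$. By Lemma~\ref{functoriality}(2), applied to $N\times_PQ\to N\times_PD$, the points of $\overline V(\Omega)$ above $z$ form one $G$-orbit. Let $v$ be one of them. Then $(\gamma,g)$ fixes $v$ for some $g\in G$. The $p$-primary part of $(\gamma,g)$ has the form $(\gamma,h)$ and also fixes~$v$. So $\gamma$ represents $\gamma_h(y)$, where $y$ is the image of~$v$, and therefore $\gamma=1$. Thus the torsor is tame at~$z$.
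\end{proof}

\section{Finite presentation}

We use the following results of Achinger, H\"ubner, Lara and Stix.

\begin{theorem}[\cite{AHLS}]\label{AHLS}
Let $X$ be a connected quasi-compact quasi-separated rigid space over~$C$.
\begin{enumerate}
\item The group $\pi_1^t(X/C)$ is topologically finitely generated.
\item Suppose that $X$ is the generic fiber of a strictly semistable formal $\cO_C$-scheme, and that the smooth locus of its special fiber has a projective compactification with strict normal crossings boundary. Then $\pi_1^t(X/C)$ is topologically finitely presented.
\end{enumerate}
\end{theorem}

We call a rigid space \emph{good} if each of its connected components satisfies the hypothesis of~(2). For the rest of the paper, $C$ is the completed algebraic closure of a complete discretely valued field~$K$.

\begin{proposition}\label{goodcover}
If $X$ satisfies \eqref{star}, there is a testable morphism $X_0\to X$ with $X_0$ good.
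\end{proposition}

\begin{proof}
First we reduce to smooth~$X$. If $\ch C=0$ we use $\widetilde X\to X$. If $X$ is locally algebraizable, we may assume that it is open in~$P^{\ad}$. By \cite[Theorem~4.1]{dJ96} there is a surjection $P'\to P$ with $P'$ smooth and projective, and Proposition~\ref{test} applies.

By Lemma~\ref{smooth} we may now assume that $X$ is cut out in a closed unit polydisc by polynomials with coefficients in a finite extension of~$K$. Replace $K$ by this extension. Let $\cP\subseteq\PP^N_{\cO_K}$ be the closure of the affine $K$-scheme defined by these polynomials, and let $H$ be the hyperplane at infinity. Then $X\subseteq(\cP_C)^{\ad}$ is the preimage of $\cP_k\setminus H$. After a further finite extension, the irreducible components of $\cP_K$ are geometrically irreducible.

Apply \cite[Theorem~6.5]{dJ96} to each reduced irreducible component of~$\cP$, taking as closed subset the union of $H$ and the special fiber. We obtain a projective strictly semistable scheme $\cP'$ over the integers of a finite extension $K'\subseteq C$ of~$K$, and an alteration $\varphi$ from $\cP'$ to the given component. The special fiber of $\cP'$ together with $\varphi^{-1}(H)$ makes $\cP'$ a strict semistable pair. As $\varphi^{-1}(H)$ is a Cartier divisor, its support is a union of components of the boundary of this pair.

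The formal completion of $(\cP'\setminus\varphi^{-1}(H))\otimes_{\cO_{K'}}\cO_C$ is strictly semistable. The smooth locus of its special fiber is the complement of a strict normal crossings divisor in the disjoint union of some of the smooth projective components of~$\cP'_k$. So its generic fiber is good. This generic fiber is the preimage of $X$ in $(\cP'\otimes_{\cO_{K'}}C)^{\ad}$. The schemes $\cP'\otimes_{\cO_{K'}}C$, taken over all components, surject onto~$\cP_C$. By Proposition~\ref{test} the disjoint union of these preimages is testable over~$X$.
\end{proof}

\begin{theorem}\label{fp}
If $X$ is connected and satisfies \eqref{star}, then $\pi_1^t(X/C)$ is topologically finitely presented.
\end{theorem}

\begin{proof}
Take $X_0\to X$ as in Proposition~\ref{goodcover}, with test set~$\Sigma$. Let $\Pi$ be the quotient of $\pi_1(X)$ that classifies the finite \'etale covers whose pullback to $X_0$ is tame.

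We first show that $\Pi$ is finitely presented. Put $X_1=X_0\times_XX_0$ and $X_2=X_0\times_XX_0\times_XX_0$. Like all our rigid spaces, they have finitely many connected components. Finite \'etale covers satisfy effective descent along surjections of quasi-compact quasi-separated rigid spaces, since such a surjection is a v-cover \cite[Proposition~9.7, Lemmas~12.11 and~15.6]{Sch}. Tameness is preserved by pullback. So $\Pi$ classifies descent data for tame covers on $X_0$, $X_1$, $X_2$.

The van Kampen theorem for Galois categories (\cite[Exp.~IX, \S5]{SGA1}, \cite{Stix}) presents $\Pi$ as a quotient of a free profinite product. Its factors are the tame groups of the components of $X_0$ and one copy of $\widehat\Z$ for each component of~$X_1$. There is one relation for each edge of a spanning tree, one for each component of~$X_2$, and one for each member of a set of topological generators of the tame group of each component of~$X_1$. By Theorem~\ref{AHLS}(2) the factors are finitely presented, and by Theorem~\ref{AHLS}(1) finitely many relations suffice. So $\Pi$ is finitely presented.

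For $s=(x,\mu)\in\Sigma$, extend the corresponding valuation of $\cH(x)$ to an algebraic closure, and let $R_s$ be its ramification subgroup in the absolute Galois group of~$\cH(x)$. A cover is tame at $s$ if and only if $R_s$ acts trivially on its fiber. Since $X_0\to X$ is testable, $\pi_1^t(X/C)$ is the quotient of $\Pi$ by the closed normal subgroup generated by the images of the finitely many groups~$R_s$.

Each of these images is finite. Indeed, the fiber of $X_0$ over $x$ is a nonempty rigid space over $\cH(x)$, so it has a point $x'$ with $\cH(x')/\cH(x)$ finite. The intersection of $R_s$ with the absolute Galois group of $\cH(x')$ is open in~$R_s$. It is the ramification group of a geometric point of~$\overline{X_0}$, so it maps trivially to~$\Pi$. Thus $\pi_1^t(X/C)$ is obtained from $\Pi$ by imposing finitely many relations.
\end{proof}

\end{document}
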